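# Longest Unbordered Factors in Sublinear Time: Packed, Compressed and Quantum Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieno recently showed that a longest unbordered factor of a string of length $n$ can be found in $O(n)$ time. We go below linear time in three standard models. We obtain optimal $O(n/\log_\sigma n)$ time on packed strings, $\tilde O(z)$ time on strings given by an LZ77 parse with $z$ phrases, and near-optimal $\tilde O(\sqrt n)$ quantum time. To our knowledge, no polynomial-time algorithm was previously known for LZ77- or grammar-compressed input. The algorithms rest on a new structure theorem: the two ends of a longest unbordered factor lie in identical contexts, whose length is at least half the factor's distance from the nearer end of the string. We derive it from a local form of the critical factorization theorem.

## 1. Introduction

A *border* of a string is a nonempty proper prefix that is also a suffix. A nonempty string with no border is *unbordered*. Let $\mu(T)$ be the length of a longest unbordered factor of $T=T[0..n)$. Its relation to the smallest period of $T$ is the subject of the Ehrenfeucht–Silberger problem [ES79, HN07, HN12].

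**Previous results.** Loptev, Kucherov and Starikovskaya [LKS15] began the algorithmic study of $\mu(T)$. The worst-case time was reduced to $O(n^{3/2})$ by Gawrychowski et al. [GKSS15], to $O(n\log n)$ by Kociumaka et al. [KKMP18, KRRW24], and to $O(n)$ by Mieno [Mie26], for alphabets of size $n^{O(1)}$. Sublinear time is known on average for random strings [CGKK21]. For a run-length encoded string with $r$ runs, Sekizaki and Mieno [SM25] obtained $O(r^{3/2}\log^2 r)$ time.

We know of no worst-case $o(n)$ bound for packed strings or for quantum algorithms. We also know of no algorithm that is polynomial in the size of a grammar or an LZ77 parse, which can be exponentially smaller than $n$.

**Our results.** We use a word RAM with $\Theta(\log n)$-bit words. The notation $\tilde O$ hides factors polylogarithmic in $n$.

**Theorem 1.** The value $\mu(T)$ and an occurrence of a longest unbordered factor can be computed within each of the following bounds.

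- **(a) Packed input.** Deterministic $O(n/\log_\sigma n)$ time, if $T\in[0..\sigma)^n$ with $2\le\sigma\le n^{O(1)}$ is stored in $O(n/\log_\sigma n)$ words. The same time suffices for a bit vector marking all occurrences of all longest unbordered factors.
- **(b) Compressed input.** Deterministic $\tilde O(z)$ time, if $T$ is given by an LZ77 parse, a grammar or a run-length encoding of size $z$.
- **(c) Quantum.** $\tilde O(\sqrt n)$ time and queries, with high probability, given oracle access to $T$.
- **(d) Small space.** Deterministic $\tilde O(n)$ time and $\tilde O(1)$ working space, if $T$ is read-only and letters can only be tested for equality.

Bound (a) is optimal, and (b)–(d) are optimal up to polylogarithmic factors. Indeed, $\mu(T)=1$ if and only if all letters of $T$ are equal. Deciding this requires reading a constant fraction of the input classically, and $\Omega(\sqrt n)$ quantum queries [BBBV97].

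Mieno's algorithm computes a value at every position, and each value may depend on a distant one. We replace these dependencies by a structural fact. A *cut* is an integer $x\in[0..n]$. It is *square-free* if no nonempty suffix of $T[0..x)$ is a prefix of $T[x..n)$.

**Theorem 2.** Let $X$ be a longest unbordered factor of $T$, let $T[i..q)$ be its leftmost occurrence, and let $s=\min(i,n-q)$.

- **(a)** The cut $i$ is square-free.
- **(b)** If $s\ge1$, there are $a,b\in[1..s]$ with $a+b>s/2$ such that
$$T[i-a..i+b)=T[q-a..q+b),$$
and this string is unbordered.

Part (a) is from [Mie26], and part (b) is new. Occurrences of an unbordered string are disjoint. Part (b) will therefore leave only $O(1)$ possible values of $q-i$ once $i$ and $q$ are confined to windows of length $O(s)$.

Section 2 proves Theorem 2. Section 3 gives a reduction that does not depend on the model. Sections 4–6 prove Theorem 1.

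## 2. The structure theorem

Two strings are *comparable* if one is a prefix of the other. Two nonempty strings *intersect* if they can be placed so that they share at least one position and agree on all shared positions. Equivalently, one is a factor of the other, or a nonempty suffix of one is a prefix of the other. The use of nonintersecting pairs to extend unbordered factors comes from [HN07, Mie26].

**Lemma 3 (known facts).** Let $X$ be unbordered and let $A,B$ be nonintersecting.

1. Distinct occurrences of $X$ are disjoint. For any string $V$, every border of $XV$ or of $VX$ has length at most $|V|$.
2. $AB$ and $BA$ are unbordered.
3. $AXB$ is unbordered or has period $|X|$.
4. If $|X|\ge2$, then $X$ is the concatenation of two nonintersecting strings.

*Proof.* (1) Overlapping occurrences would give a border of $X$. So would a border longer than $V$, after deleting $V$ from it.

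(2), (3) Let $\delta<|AYB|$ be a period of a string $AYB$. Shifted right by $\delta$, the string $A$ agrees with $AYB$ on all shared positions. If $\delta>|Y|$, it shares a position with $B$. Hence $\delta\le|Y|$. This is impossible for empty $Y$, and it forces $\delta=|X|$ for $Y=X$.

(4) The critical factorization theorem (see [CP91]) gives $X=X_1X_2$, with both parts nonempty, such that the least local period at the cut is the smallest period of $X$, namely $|X|$. An intersection of $X_1$ and $X_2$ is exactly a local period smaller than $|X|$. ∎

The next lemma is the usual maximal-suffix argument [CP91, HN12].

**Lemma 4.** Let $M$ be a string and $c\ne d$ letters. Then $Md$ has a nonempty suffix $Z$ that is comparable with no nonempty suffix of $Mc$. In particular, $Z$ is not a factor of $M$.

*Proof.* Order the alphabet so that $c<d$, and let $Z$ be the lexicographically greatest suffix of $Md$. Let $Wc$ be a suffix of $Mc$. If $Wc$ is a prefix of $Z$, or $Z$ is a prefix of $W$, then the suffix $Wd$ of $Md$ is greater than $Z$, a contradiction. ∎

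The critical factorization theorem finds a cut of large local period inside an unbordered string. Our main lemma goes the other way. Given a cut of large local period, it finds a long unbordered factor that is critical at that cut.

**Lemma 5 (local critical factorization).** Let $|L|=|R|=s\ge1$, and suppose that no nonempty suffix of $L$ is a prefix of $R$. Then some nonempty suffix $A$ of $L$ and some nonempty prefix $B$ of $R$ are nonintersecting and satisfy $|A|+|B|>s/2$.

*Proof.* We use induction on $s$. The statement is invariant under reversing both strings and exchanging them. This is what "symmetrically" means below.

Call a nonintersecting pair (nonempty suffix of $L$, nonempty prefix of $R$) *good*. The last letter of $L$ and the first letter of $R$ form a good pair. Choose a good pair $(A,B)$ maximizing $p=|A|+|B|$, and suppose for a contradiction that $s\ge2p$. Write
$$L=B'A,\qquad R=BA'.$$
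Both $A'$ and $B'$ are longer than $p$.

**Step 1: $B$ does not occur in $L$, and $A$ does not occur in $R$.**

Suppose that $B$ occurs in $L$, and let $P$ be the shortest suffix of $L$ starting with $B$. Then $B$ occurs in $P$ only as a prefix. This occurrence is disjoint from the final $A$ of $L$, so $|P|\ge p$.

Since $P$ is not a prefix of $R$, we can write $P=MdQ$, where $Mc$ is a prefix of $R$ and $c\ne d$. The string $M$ starts with $B$. Take $Z$ from Lemma 4. The pair $(ZQ,Mc)$ has total length $|P|+|Z|>p$, so its two strings intersect.

By Lemma 4, $ZQ$ cannot start at a position of $Mc$. So $Mc$ starts at a position of $ZQ$ other than the first. If it also ends within $ZQ$, then $B$ occurs in $P$ a second time. Otherwise, a nonempty suffix of $L$ is a prefix of $R$. Both are impossible. The claim about $A$ is symmetric.

**Step 2: no nonempty suffix of $B'$ is a prefix of $A'$.**

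We first observe the following.

> $(*)$ If $C$ is a suffix of $B'$ and $D$ is a prefix of $A'$, not both empty, then some nonempty prefix of $CA$ is a suffix of $BD$.

Indeed, $CA$ and $BD$ intersect, by the maximality of $p$. Neither is a factor of the other, by Step 1. No nonempty suffix of $CA$ is a prefix of $BD$, by hypothesis. Only the possibility in $(*)$ remains.

Now suppose that a nonempty $V$ is a suffix of $B'$ and a prefix of $A'$. By $(*)$, some nonempty prefix $V_1$ of $VA$ is a suffix of $B$. Since $A$ and $B$ do not intersect, $|V_1|\le|V|$, so $V_1$ is a prefix of $A'$.

By $(*)$ again, some nonempty prefix $V_2$ of $A$ is a suffix of $BV_1$. For the same reason, $|V_2|\le|V_1|$. Thus $V_2$ is both a prefix of $A$ and a suffix of $B$, a contradiction.

**Step 3: a long common context.**

Apply the induction hypothesis to the last $p$ letters of $B'$ and the first $p$ letters of $A'$. We obtain a suffix $C$ of $B'$ and a prefix $D$ of $A'$ that are nonintersecting, with $|C|+|D|>p/2$.

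By $(*)$, some nonempty $W$ is a prefix of $CA$ and a suffix of $BD$. Since $C$ and $D$ do not intersect, $W=CVD$ for some $V$. Then $VD$ is a prefix of $A$ and $CV$ is a suffix of $B$. This forces $V$ to be empty. Hence $C$ is a suffix of $B$ and $D$ is a prefix of $A$.

Let $M_1$ be the longest common suffix of $B$ and $B'$. Let $M_2$ be the longest common prefix of $A$ and $A'$. By Step 1, $M_1\ne B$ and $M_2\ne A$. Put $M=M_1M_2$ and $U=BA$. There are strings $P,Q$ and letters $c\ne d$, $c'\ne d'$ such that
$$U=Pd'MdQ,\qquad L\text{ ends with }c'MdQ,\qquad R\text{ starts with }Pd'Mc.$$
The string $M$ contains $CD$, which is unbordered and longer than $|U|/2$. Therefore **$M$ occurs exactly once in $U$**, say as $U[\alpha..\beta)$.

**Step 4: $U$ has a border.**

Lemma 4 gives a suffix $Z=U[x..\beta+1)$ of $Md$. Its mirror image gives a prefix $Z'=U[\alpha-1..y)$ of $d'M$. Here $x,y\in[\alpha..\beta]$, and neither $Z$ nor $Z'$ is a factor of $M$.

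The pair $(ZQ,\ Pd'Mc)$ has total length $p+|Z|$, so its two strings intersect. The second string starts with $B$, so it is not a factor of the first. No nonempty suffix of the first is a prefix of the second. Hence, in the intersection, $ZQ$ starts at some position $e\ge0$ of $Pd'Mc$. By Lemma 4, $e<\alpha$.

If $e+|ZQ|\ge\beta$, then $M$ occurs in $ZQ=U[x..p)$ at the positive offset $\alpha-e$. This would be a second occurrence of $M$ in $U$. So $e+|ZQ|<\beta$, and $ZQ$ occurs in $U$ at position $e$. With $\delta=x-e>0$, we obtain
$$U[t]=U[t+\delta]\ \text{ for }e\le t<p-\delta,\qquad 0\le e<\alpha,\qquad p-\delta<\beta. \tag{1}$$
Symmetrically, the pair $(c'MdQ,\ PZ')$ gives a shift $\delta'$ with
$$U[t]=U[t+\delta']\ \text{ for }0\le t<y,\qquad \beta<y+\delta'\le p,\qquad \delta'>\alpha. \tag{2}$$

By (1), $Z$ occurs at $e$. Suppose that $e+|Z|>y$. Then this occurrence, with its last letter removed, contains $U[\alpha-1..y)=Z'$. But $Z$ without its last letter is a factor of $M$, and $Z'$ is not. Hence $e+|Z|\le y$.

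By (2), $Z$ then occurs at $e+\delta'>\alpha$. As $Z$ is not a factor of $M$, we get
$$e+\delta'+|Z|\ge\beta+1=x+|Z|,$$
that is, $\delta'\ge\delta$. Symmetrically, $\delta\ge\delta'$.

Thus $\delta=\delta'$. Since $e<y$, statements (1) and (2) together show that $U$ has period $\delta<p$. This contradicts Lemma 3(2). ∎

**Proof of Theorem 2.** Let $m=|X|=q-i$.

(a) Suppose that a nonempty $V$ both ends and starts at cut $i$. If $|V|\ge m$, then $X$ occurs at $i-|V|$, contrary to the choice of $i$. Otherwise $V$ is a proper prefix of $X$. The factor $VX$ is longer than $\mu(T)$, so it has a border. By Lemma 3(1), that border has length at most $|V|$. It is then a border of $X$, a contradiction.

(b) Put $L=T[i-s..i)$ and $R=T[q..q+s)$. Let $A$ be a suffix of $L$ and $B$ a prefix of $R$ that are nonintersecting. The factor $AXB$ is bordered, so it has period $m$ by Lemma 3(3). Hence
$$T[i-|A|..i+|B|)=T[q-|A|..q+|B|)=AB, \tag{3}$$
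and $AB$ is unbordered. It thus suffices to verify the hypothesis of Lemma 5.

Suppose that it fails, and let $V$ be the shortest nonempty suffix of $L$ that is a prefix of $R$. Then $V$ is unbordered. The factor $XV$ has a border $W$. This border occurs at $i$, and it is a suffix of $V$ by Lemma 3(1).

We claim that $W=V$. This is clear if $|V|=1$. Otherwise write $V=BA$ with $A,B$ nonintersecting, using Lemma 3(4). By (3), $B$ occurs at $i$, so $B$ and $W$ are comparable. If $W$ were a proper suffix of $BA$, placing $B$ at the start of that suffix would make it intersect $A$. This proves the claim.

So $V$ both ends and starts at cut $i$, contradicting (a). ∎

## 3. A model-independent reduction

We access $T$ through the following *basic operations* on its fragments, as in the PILLAR model [CKW20]:

- find the longest common prefix or the longest common suffix of two fragments;
- find the first occurrence of a fragment $P$ in a fragment of length $O(|P|)$.

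The *size* of an operation is the total length of its arguments. Apart from basic operations, Lemmas 6–8 use $O(1)$ time and Lemma 10 uses $\tilde O(1)$ time. Intervals are implicitly clipped to their valid range. To *widen* an interval by $w$ is to extend both its ends by $w$. Let $N$ be the least power of two greater than $n$.

A *point* is a pair $(i,q)$ with $0\le i\le q\le n$. Its *row* is $i$ and its *column* is $q$. An *overlap* of $(i,q)$ is a nonempty string $W$ that is a prefix of $T[i..n)$ and a suffix of $T[0..q)$. If $i<q$, we also require $|W|<q-i$. The *reach* of this overlap is $i+|W|$.

A point is *free* if it has no overlap. Thus a point with $i<q$ is free exactly when $T[i..q)$ is unbordered, and $(i,i)$ is free exactly when $i$ is square-free. The shortest overlap of a point is always unbordered.

### 3.1 Finding overlaps at one scale

**Lemma 6 (seeds).** Let $\lambda\ge1$ and let $I$ be an interval of $O(\lambda)$ positions. With $O(1)$ operations of size $O(\lambda)$, we can find $O(1)$ fragments within $I$, called *seeds*, such that:

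- each seed has smallest period greater than $\lambda/4$;
- every unbordered fragment within $I$ of length at least $\lambda$ contains a seed.

*Proof.* If $\lambda<4$, take all single letters. Otherwise let $k=\lfloor\lambda/4\rfloor$, and consider the blocks of length $2k$ in $I$ that start at multiples of $2k$. Every fragment within $I$ of length at least $\lambda$ contains a block.

For each block, test whether its smallest period $\rho$ is at most $k$. As usual, this is done by finding the next occurrence of its first half within the block and checking that shift. If $\rho>k$, make the block a seed.

Otherwise extend the block to the maximal fragment $T[x..y)$ within $I$ that has period $\rho$. Make $T[x-1..x+2k)$ and $T[y-2k..y+1)$ seeds, whenever they lie within $I$. An unbordered fragment containing the block does not have period $\rho$, so it contains one of these two seeds.

If the first seed had a period $\rho'\le k$, then
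$$T[x-1]=T[x-1+\rho']=T[x-1+\rho'+\rho]=T[x-1+\rho],$$
contrary to maximality. The second seed is symmetric. ∎

A *match* is a triple $(u,v,\delta)$ with $T[u..v)=T[u+\delta..v+\delta)$. Let $J$ be a second interval of $O(\lambda)$ positions. Each seed has $O(1)$ occurrences in $J$, because its smallest period is large. Find them all. Extend each pair (seed, occurrence) to a maximal match whose two copies stay within $I$ and $J$, respectively.

This takes $O(1)$ operations of size $O(\lambda)$ and gives $O(1)$ *listed matches for $(I,J,\lambda)$*. They have the following property.

> **(M)** If an unbordered fragment $T[x..y)$ within $I$ has length at least $\lambda$ and equals $T[x+\delta..y+\delta)$ within $J$, then some listed match $(u,v,\delta)$ has $u\le x$ and $y\le v$.

**Lemma 7 (one diagonal).** Let $m\ge0$, and let $K\subseteq[0..n-m]$ be an interval of $O(\lambda)$ rows. With $O(1)$ operations of size $O(\lambda)$, we can find $O(1)$ pairs $(K',w)$, where $K'\subseteq K$ is an interval and $\lambda\le w<2\lambda$, such that:

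- for each pair $(K',w)$ and each $i\in K'$, the point $(i,i+m)$ has an overlap of length $w$;
- if $i\in K$ and the shortest overlap of $(i,i+m)$ has length $w\in[\lambda..2\lambda)$, then $i\in K'$ for some pair $(K',w)$.

*Proof.* Let $I$ and $J$ be $K$ and $K+m$, each widened by $2\lambda$. For each listed match $(u,v,\delta)$ for $(I,J,\lambda)$, put $w=m-\delta$. If $\lambda\le w<2\lambda$, and either $m=0$ or $w<m$, output $(K\cap[u..v-w],\,w)$. The first property holds by the definition of a match, and the second follows from (M). ∎

The next lemma treats rows near the start of $T$. In each column, long overlaps eliminate all such rows from some threshold onward. A *step function* is a function stored as a list of intervals, its *pieces*, on each of which it is constant.

**Lemma 8 (thresholds).** Let $\lambda\ge2\ell$ with $\lambda,\ell$ powers of two, and let $K$ be an interval of $O(\lambda)$ columns. With $O(1)$ operations of size $O(\lambda)$, we can find a step function $c:K\to\mathbb N\cup\{\infty\}$ with $O(1)$ pieces and the following property. Suppose that $i<\ell$, $i<q\in K$, and $(i,q)$ has no overlap of reach less than $\lambda$. Then $(i,q)$ has an overlap of reach less than $2\lambda$ if and only if $i\ge c(q)$.

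*Proof.* Let $J$ be $K$ widened by $2\lambda$, and list the matches for $([0..2\lambda),J,\lambda/2)$. Call a listed match $(u,v,\delta)$ *active at $q$* if
$$\delta>0\quad\text{and}\quad \lambda\le q-\delta\le\min(v,2\lambda-1).$$
Let $c(q)$ be the least $u$ of a match active at $q$, or $\infty$ if there is none. Each match is active on an interval, so $c$ has $O(1)$ pieces.

If $i\ge u$ for an active match, then $T[i..q-\delta)$ is an overlap of reach less than $2\lambda$. Conversely, suppose that the shortest overlap has reach $e\in[\lambda..2\lambda)$. It is unbordered and has length $e-i>\lambda/2$. By (M), some listed match has $\delta=q-e>0$, $u\le i$ and $v\ge e$. That match is active at $q$. ∎

### 3.2 Candidates

For each power of two $\ell\le n$, *strip $\ell$* consists of the rows $i$ with $\lfloor\ell/2\rfloor\le i<\ell$. Fix the seeds given by Lemma 6 for $I=[0..2\ell)$ and $\lambda=\lceil\ell/4\rceil$. A point $(i,q)$ with $i<q$ and $i$ in strip $\ell$ is a *candidate* if

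- the cut $i$ is square-free, and
- there is a match $(u,v,q-i)$ with $u\le i\le v\le2\ell$ such that $[u..v)$ contains one of these seeds.

For $\ell=1$ we drop the seed requirement. Every point $(0,q)$ with $q>0$ is then a candidate, witnessed by the empty match $(0,0,q)$.

**Lemma 9.** In $T$ or in its reversal, some free candidate $(i,q)$ has $q-i=\mu(T)$.

*Proof.* Among all occurrences of longest unbordered factors in both strings, choose one, $[i..q)$, with the least $i$. It is the leftmost occurrence of its string. Its mirror image starts at $n-q$, so $i\le n-q$.

If $i=0$, we are done. Otherwise Theorem 2 applies with $s=i$. The cut $i$ is square-free, and we obtain a match $(i-a,i+b,q-i)$. If $i$ is in strip $\ell$, then $T[i-a..i+b)$ is unbordered, lies within $[0..2\ell)$, and is longer than $i/2\ge\ell/4$. It therefore contains a seed. ∎

**Lemma 10 (one window).** Let $K$ be an interval of $O(\ell)$ columns, and let $E\in\{2\ell,N\}$. With $O(\log n)$ operations of size $O(E)$, we can find $O(\log n)$ pairs $(m,K')$, where $K'$ is an interval of rows of strip $\ell$, with the following property. The candidates of strip $\ell$ that have their column in $K$ and no overlap of reach less than $E$ are exactly the points $(i,i+m)$ such that $(m,K')$ is one of the pairs and $i\in K'$ is square-free.

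*Proof.* Let $J$ be $K$ widened by $2\ell$, and list the matches for $([0..2\ell),J,\lceil\ell/4\rceil)$. For $\ell=1$, use the $O(1)$ empty matches instead. The candidates with column in $K$ are exactly the points $(i,i+m)$ such that $(u,v,m)$ is listed, $m>0$, and $i$ is a square-free row of the strip in $[u..v]\cap(K-m)$.

Fix such a match. An overlap of $(i,i+m)$ of length at most $i-u$ would also end at cut $i$, so $i$ would not be square-free. Consequently, among square-free rows, only those in $[u..u+2\lambda)$ can have an overlap of length in $[\lambda..2\lambda)$.

For each power of two $\lambda<E$, apply Lemma 7 to $m$ and the rows $[u..u+2\lambda)$. For each resulting pair $(K'',w)$, delete the rows $i\in K''$ with $i+w<E$. A square-free row is deleted exactly when its point has an overlap of reach less than $E$. The remaining rows form $O(\log n)$ intervals. ∎

### 3.3 Sieves

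Two searches remain: one for the right window, and one for a square-free cut in an interval. They have a common form.

A *sieve with base $\lambda_0$* is a family of functions $F_\lambda:[0..n]\to\mathbb N\cup\{\infty\}$, indexed by the powers of two from $\lambda_0$ to $N$, with two properties.

- **(S1)** If $x,x'\in[\lambda..n-\lambda]$ and $T[x-\lambda..x+\lambda)=T[x'-\lambda..x'+\lambda)$, then $F_\lambda(x)=F_\lambda(x')$.
- **(S2)** For $\lambda<N$ and any interval of $O(\lambda)$ cuts, $O(1)$ operations of size $O(\lambda)$ give a step function $c$ on that interval, with $O(1)$ pieces, such that
$$F_{2\lambda}(x)=\begin{cases}F_\lambda(x)&\text{if }F_\lambda(x)<c(x),\\ \infty&\text{otherwise.}\end{cases}$$
We call $c$ a *$\lambda$-threshold*.

**The square sieve** has base $1$. Set $G_\lambda(x)=0$ if $(x,x)$ has no overlap shorter than $\lambda$, and $G_\lambda(x)=\infty$ otherwise. Property (S1) is clear. Property (S2) follows from Lemma 7 with $m=0$: set $c=0$ on the returned intervals and $c=\infty$ elsewhere. We have $G_1\equiv0$, and $G_N(x)=0$ exactly when $x$ is square-free.

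**The sieve of strip $\ell$** has base $2\ell$. Let $F^\ell_\lambda(q)$ be the least row $i$ of strip $\ell$ such that $(i,q)$ is a candidate with no overlap of reach less than $\lambda$. If there is none, the value is $\infty$.

Property (S2) is Lemma 8. For (S1), fix $i$ and let $q\in[\lambda..n-\lambda]$. Whether $(i,q)$ is a candidate depends on $q$ only through $T[q-\ell..q+2\ell)$. Its overlaps of reach less than $\lambda$ depend on $q$ only through $T[q-\lambda..q)$. Finally, $F^\ell_N(q)$ is finite exactly when column $q$ contains a free candidate of strip $\ell$.

A *sieve query* names one of these sieves and an interval. It asks whether the top function, $G_N$ or $F_N^\ell$, is finite somewhere on the interval.

**Proposition 11.** A longest unbordered factor can be found with $\tilde O(1)$ sieve queries and basic operations on $T$ and its reversal, plus $\tilde O(1)$ further time.

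*Proof.* Process both strings and all strips. For strip $\ell$, use binary search to find the last column $q_\ell$ containing a free candidate, if there is one. Rows of the strip differ by less than $\ell$. So a free candidate of this strip that maximizes $q-i$ has its column in $(q_\ell-\ell..q_\ell]$.

Apply Lemma 10 to these columns with $E=N$. For each resulting pair $(m,K')$, look for a square-free cut $i\in K'$ by binary search with the square sieve. Every factor $T[i..i+m)$ found in this way is unbordered. By Lemma 9, the longest one found has length $\mu(T)$. ∎

## 4. Compressed strings: Theorem 1(b)

We use two known results.

- In $\tilde O(z)$ time, the input can be converted into a binary straight-line program with $g=\tilde O(z)$ rules and height $O(\log n)$ [Ryt03]. A run or a self-overlapping phrase is first split, by doubling, into $O(\log n)$ phrases without self-overlap.
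- After deterministic $\tilde O(g)$-time preprocessing, each basic operation takes $\tilde O(1)$ time [CKW20]; see also [DK24].

Reversing the rules gives a program for the reversal of $T$.

For each binary rule, fix one of its occurrences in the parse tree and take the cut between its two children. Let $\Gamma$ consist of these cuts together with $0$ and $n$. Given a fragment of length at least two, we can find in $O(\log n)$ time an equal fragment that crosses a cut of $\Gamma$. To do so, descend to the lowest node containing the fragment, and move to the fixed occurrence of that node's rule.

The next lemma uses such copies at every scale, in the manner of block trees [B+21].

**Lemma 12.** Let $F$ be a sieve with base $\lambda_0$. The minima of $F_N$ on $k$ given intervals can be computed in $\tilde O(g+k)$ time, plus the time to compute the minima of $F_{\lambda_0}$ on one batch of $\tilde O(g+k)$ intervals of at most $\lambda_0$ cuts each.

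*Proof.* Let $\Gamma_\lambda$ be the set of cuts within distance $2\lambda$ of $\Gamma$. Both $\Gamma_\lambda$ and $\Gamma_{2\lambda}$ can be divided into $O(g)$ intervals of at most $\lambda$ cuts each. Also, $\Gamma_N=[0..n]$. Consider the following problem.

> $\mathcal P_\lambda$: given a partition of $\Gamma_\lambda$ into intervals, called *parts*, find the minimum of $F_\lambda$ on every part.

We reduce $\mathcal P_{2\lambda}$ with $k$ parts to $\mathcal P_\lambda$ with $k+O(g)$ parts.

First divide $\Gamma_{2\lambda}$ into $O(g)$ blocks of at most $\lambda$ cuts, and compute a $\lambda$-threshold on each block. Refine the partition at the boundaries of blocks and of threshold pieces. There are now $k+O(g)$ parts. On each part the threshold is constant, so by (S2) the minimum of $F_\lambda$ determines the minimum of $F_{2\lambda}$.

Next, move each block $[x..y]$ into $\Gamma_\lambda$. If $x<\lambda$ or $y>n-\lambda$, it already lies there. Otherwise find a copy $T[x'-\lambda..y'+\lambda)$ of $T[x-\lambda..y+\lambda)$ that crosses a cut of $\Gamma$. Then $[x'..y']\subseteq\Gamma_\lambda$. Translate the block and all its parts by $x'-x$. By (S1), this preserves the values of $F_\lambda$.

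A block with $j$ parts has only $j+1$ boundaries, and all its parts move together. Hence the translated parts have $k+O(g)$ boundaries in total. Partition $\Gamma_\lambda$ at these boundaries and solve $\mathcal P_\lambda$. Each translated part is a union of consecutive new parts, so one range-minimum query gives its minimum. The reduction takes $\tilde O(g+k)$ time.

To prove the lemma, start with $\mathcal P_N$, partitioned at the ends of the given intervals. After $O(\log n)$ reductions we reach $\mathcal P_{\lambda_0}$ with $O(k+g\log n)$ parts. With $O(g)$ more boundaries, each part has at most $\lambda_0$ cuts. Range-minimum queries on the solution of $\mathcal P_N$ give the required minima. ∎

For the square sieve, the base minima are all zero. By running $k$ binary searches in parallel, we can therefore find the first square-free cut in each of $k$ intervals in $\tilde O(g+k)$ total time.

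For a query to the sieve of strip $\ell$, Lemma 12 asks for the minima of $F^\ell_{2\ell}$ on $\tilde O(g)$ intervals of at most $2\ell$ columns. Apply Lemma 10 with $E=2\ell$ to each of them. The desired minimum is the least square-free cut in the resulting row intervals. There are $\tilde O(g)$ row intervals altogether, and we handle them in one batch as above.

Every sieve query thus takes $\tilde O(g)$ time. Proposition 11 proves Theorem 1(b). ∎

## 5. Quantum time and small space: Theorem 1(c) and (d)

### 5.1 A search tree

Consider a query on an interval $K$ to a sieve $F$ with base $\lambda_0$. Let $h\ge0$ be least with $9^h\lambda_0\ge N$. Form a complete $9$-ary tree of height $h$, in which a node of height $t$ represents an aligned block of $9^t\lambda_0$ cuts.

The *label* of a node consists of its block and a step function on that block. At the root, the function is $\infty$ on $K$ and $0$ elsewhere. To label a child of a node of height $t$:

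1. Restrict the parent's function to the child's block.
2. Compute a $\lambda$-threshold on that block for each of the $O(1)$ powers of two with $9^{t-1}\lambda_0\le\lambda<\min(9^t\lambda_0,N)$.
3. Take the pointwise minimum of all these functions.

This uses $O(1)$ operations of size $O(9^t\lambda_0)$. Every label has $O(\log n)$ pieces.

A leaf with function $c$ is *marked* if $F_{\lambda_0}(x)<c(x)$ for some $x$ in its block. By (S2), the answer to the query is yes exactly when some leaf is marked.

For the square sieve, testing a leaf is trivial. For strip $\ell$, apply Lemma 10 with $E=2\ell$ to each piece of $c$. Keep only the rows below the value of that piece, and ask whether one of them is square-free. A cut $i<\ell$ is square-free in $T$ exactly when it is square-free in $T[0..2\ell)$. So a leaf test consists of $\tilde O(1)$ operations of size $O(\ell)$ and $\tilde O(1)$ square-sieve queries on a string of length at most $2\ell$.

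In both models below, we first solve square-sieve queries and then use them in the leaf tests of the strip sieves.

### 5.2 Small space

A basic operation of size $\lambda$ takes $O(\lambda)$ time and $O(1)$ words, using only equality tests [GS83]. Traverse the tree depth first. Each level takes $\tilde O(n)$ time in total, and the labels on one path take $\tilde O(1)$ space. A leaf test takes $\tilde O(\lambda_0)$ time, and there are $O(n/\lambda_0)$ leaves. Proposition 11 proves Theorem 1(d). ∎

### 5.3 Quantum time

A basic operation of size $\lambda$ takes $\tilde O(\sqrt\lambda)$ quantum time. This follows by binary search from Grover's algorithm [Gro96] and from the algorithm of Ramesh and Vinay [RV03], which decides whether a pattern occurs in a text of length $\lambda$ within this time.

Labels and leaf tests have uniquely determined outputs. We reduce their error to $n^{-C}$ for a large constant $C$, copy the output and uncompute. They can then be treated as exact unitaries, with negligible total error. Labelling a child of a node of height $t$ takes $\tilde O(3^t\sqrt{\lambda_0})$ time, and a leaf test takes $\tilde O(\sqrt{\lambda_0})$ time.

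Nesting Grover searches would lose a constant factor on every level. We avoid this with recursive amplitude amplification, following Aaronson and Ambainis [AA05].

Assume first that at most one leaf is marked. We construct a circuit $\mathcal A_t$ that takes the label of a node of height $t$. It raises a flag with amplitude $\alpha_t$ if the marked leaf is below that node, and with amplitude $0$ otherwise. The circuit $\mathcal A_0$ is the leaf test, so $\alpha_0=1$.

For $t\ge1$, let $\mathcal B_t$ prepare a uniform superposition of the nine children, compute the child's label, and run $\mathcal A_{t-1}$. Its flag amplitude is $\alpha_{t-1}/3$. Let $\mathcal A_t$ be $\mathcal B_t$ followed by one round of amplitude amplification [BHMT02]. In total this uses $\mathcal B_t$ or its inverse three times, and it changes an amplitude $\sin\theta$ into $\sin3\theta$. Hence
$$\alpha_t=\alpha_{t-1}\left(1-\tfrac4{27}\alpha_{t-1}^2\right).$$
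Since $(1-x)^{-2}\le1+3x$ for $0\le x\le4/27$, we have $\alpha_t^{-2}\le\alpha_{t-1}^{-2}+1$. Therefore $\alpha_h^2\ge1/(h+1)$.

The running time $C_t$ of $\mathcal A_t$ satisfies
$$C_t\le3C_{t-1}+\tilde O(3^t\sqrt{\lambda_0}),$$
with a hidden factor independent of $t$. Thus $C_h=\tilde O(3^h\sqrt{\lambda_0})=\tilde O(\sqrt n)$.

In general, we keep a leaf marked only if a random pairwise independent hash function, of random output length, maps it to zero. If some leaf was marked, then exactly one remains marked with probability $\Omega(1/\log n)$ [VV86]. If none was marked, the flag is never raised. So $O(\log^3 n)$ independent trials answer the sieve query with high probability. Proposition 11 proves Theorem 1(c). ∎

## 6. Packed strings: Theorem 1(a)

Here we cannot afford polylogarithmic overhead, so we use Lemmas 7–10 directly.

We may assume that $\sigma$ is a power of two. If $\log_\sigma n<10$, Mieno's algorithm [Mie26], which reports all occurrences in $O(n)$ time, already meets the bound. Otherwise choose powers of two $\tau$ and $H$ with
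$$\tfrac1{20}\log_\sigma n\le\tau\le\tfrac1{10}\log_\sigma n,\qquad H=\Theta(n^{1/10}).$$
After deterministic $O(n/\tau)$-time preprocessing, each basic operation takes $O(1)$ time [KK19, KRRW24]. The reversal of $T$ is computed in $O(n/\tau)$ time by table lookup. We process both strings.

**Lemma 13.** For any $m\in[0..n]$, the bit vector marking the rows $i$ for which $(i,i+m)$ is free can be computed in $O(n/\tau)$ time.

*Proof.* For the rows in $[x..x+\tau)$, the overlaps shorter than $\tau$ are determined by $m$ and the two fragments $T[x..x+2\tau)$ and $T[x+m-\tau..x+m+\tau)$. A table with $\sigma^{4\tau}\le n^{2/5}$ entries therefore marks the rows with no such overlap, in constant time per block. The $O(1)$ blocks near the ends are handled directly.

For each $\lambda=\tau,2\tau,\dots,N/2$, divide the rows into blocks of $\lambda$ rows and apply Lemma 7 to each. This gives $O(n/\tau)$ intervals in $O(n/\tau)$ time. Radix-sort and merge them, and clear the corresponding bits a word at a time. ∎

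**Rows $i\ge H$.** Lemma 13 with $m=0$ gives all square-free cuts. With prefix counts stored for each block of $\tau$ cuts, we can find a square-free cut in any interval in $O(\log n)$ time.

For each strip $\ell>H$, divide the columns into $O(n/\ell)$ windows of $\ell$ columns. Apply Lemma 10 with $E=N$ to each window, and search the resulting row intervals for square-free cuts. This finds a longest free candidate with row at least $H$. The total time is $\tilde O(n/H)=o(n/\tau)$.

**Rows $i<H$.** Here we find a longest factor among all free points with $i<q$, whether or not they are candidates. The columns $q<2H$ are handled by brute force in $O(H^4)$ time.

Apply Lemma 8 with $\ell=H$ at every scale $\lambda=2H,4H,\dots,N/2$, on blocks of $\lambda$ columns. Let $c$ be the pointwise minimum of $H$ and all the resulting functions. It has $O(n/H)$ pieces and is computed in $\tilde O(n/H)$ time. For $i<H$ and $q\ge2H$, the point $(i,q)$ is free if and only if $i<c(q)$ and it has no overlap of reach less than $2H$.

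Let the *state* $S(q)$ be the longest suffix of $T[0..q)$ that occurs in $T[0..2H)$. There are $O(H^2)$ possible states, and $S(q+1)$ is determined by $S(q)$ and $T[q]$. For a state $S$, let $\varphi(S)$ be the least $i<H$ such that no string $T[i..e)$ with $i<e<2H$ is a suffix of $S$. If there is no such $i$, put $\varphi(S)=\infty$.

Every overlap of reach less than $2H$ in column $q$ is a suffix of $S(q)$. Hence a column $q\ge2H$ has a free point with row less than $H$ exactly when $\varphi(S(q))<c(q)$. In that case, the least such row is $\varphi(S(q))$.

Compute $\varphi$ and all one-letter transitions naively, in $O(\sigma H^5)=O(n^{3/5})$ time. Then build a table indexed by a state, a string of $\tau$ letters, and a threshold in $[0..H]$. Each entry stores the resulting state. It also stores the free point that maximizes $q-i$ among the $\tau$ columns passed, if there is one, with its column given as an offset. The table is built in $O(H^3\sigma^\tau\tau)=\tilde O(n^{2/5})$ time.

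Now scan $T$ in chunks of $\tau$ letters. A chunk on which $c$ is constant takes one lookup. The other $O(n/H)$ chunks are processed letter by letter. The scan takes $O(n/\tau)$ time.

By Lemma 9, the longest factor found in the two strings has length $\mu(T)$. A final application of Lemma 13, with $m=\mu(T)$, marks all occurrences. This proves Theorem 1(a). ∎

## 7. Remarks

We have not optimized the logarithmic factors in Theorem 1(b)–(d). For run-length encoded input, our bound is $r\log^{O(1)}n$. It improves on the bound of [SM25] for computing $\mu(T)$ whenever $\log n=r^{o(1)}$.

Our results concern the global maximum. They do not improve the $O(n\log n)$ bound of [KKMP18] for finding the longest unbordered factor starting at every position. We also leave open whether $s/2$ can be replaced by $s$ in Lemma 5.
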